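# The growth of $p$-adic entire solutions of algebraic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $p$-adic analogue of Borel's growth conjecture is false. There is an explicit fourth order equation with integer coefficients whose $p$-adic entire solutions approximate arbitrary sequences with arbitrary precision and attain every rate of growth that is faster than polynomial. The solutions are hypergeometric and depend on two transcendental parameters. We prove that two are necessary: if the coefficients of a linear equation lie in a field of transcendence degree at most one, then all of its meromorphic solutions are rational. We also show that towers of exponentials of any height occur over every nonarchimedean field of characteristic zero.

## 1. Introduction

Borel [Bor] conjectured that the growth of a solution of an algebraic differential equation is bounded by a tower of exponentials whose height depends only on the order of the equation. For solutions on the real line this was disproved by Vijayaraghavan [V]. Later, Rubel [Ru] and Bournez–Pouly [BP] found single equations whose smooth, respectively real analytic, solutions approximate every continuous function. For complex entire solutions the conjecture is, to our knowledge, still open; see Hayman [H]. In order one, Gol'dberg [Go] proved that every meromorphic solution has finite order of growth.

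Over $p$-adic fields, earlier work has concentrated on conditions that force solutions to be rational; see the survey of Yang and Hu [YH]. Boutabaa [Bou] proved that every meromorphic solution on $\mathbf C_p$ of a linear equation over $\overline{\mathbf Q}(z)$ is rational. He also showed, by a hypergeometric example, that some restriction on the coefficients is needed. Bézivin [Be] obtained rationality over $\mathbf C_p(z)$ when the equation has a full system of meromorphic solutions. These results leave open how fast, or how slowly, a transcendental solution can grow. In this paper we show that there is no restriction in either direction.

For a power series $f=\sum c_kz^k$ we write $|f|_r=\sup_k|c_k|r^k$. For $a,b\in\mathbf Z_p$ let
$$F_{a,b}(z)=\sum_{k\ge0}\binom ak\binom bk z^k={}_2F_1(-a,-b;1;z)\in\mathbf Z_p[[z]].$$

**Theorem 1.1.** *Let $x_1,x_2,\ldots\in\mathbf Q_p$ satisfy $1<|x_1|<|x_2|<\cdots$. Let $c_k\in\mathbf Q_p$ and $\varepsilon_k>0$ be arbitrary. Then there are $a,b\in\mathbf Z_p$ such that $F_{a,b}$ is entire and*
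$$|F_{a,b}(x_k)-c_k|<\varepsilon_k\quad\text{for all }k\ge1.$$

A transcendental entire function grows faster than every power of $r$. The next theorem says that this is the only constraint.

**Theorem 1.2.** *Let $\Psi:[1,\infty)\to[1,\infty)$ satisfy $\Psi(r)/r^d\to\infty$ for every $d$. Then there are $a,b\in\mathbf Z_p$ such that $F_{a,b}$ is entire, $|F_{a,b}|_r\le\Psi(r)$ for all $r\ge1$, and $|F_{a,b}|_r>\Psi(r)/p$ for arbitrarily large $r$.*

Eliminating $a$ and $b$ gives one equation that works for all primes. Here $W$ denotes the Wronskian.

**Corollary 1.3.** *For every prime $p$ and every increasing function $\Phi$, the fourth order equation*
$$W\big(y,\ zy',\ (1-z)(zy')'\big)=0\tag{1.3.1}$$
*has an entire solution $f\in\mathbf Z_p[[z]]$ with $|f|_r>\Phi(r)$ for all $r\ge p$. Moreover, $f'/f$ satisfies a first order algebraic differential equation, and the counting function of its poles is $\log|f|_r+O(\log r)$.*

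Thus Borel's conjecture and Gol'dberg's theorem both fail over $\mathbf C_p$. The existence of some transcendental entire hypergeometric series is due to Boutabaa; what is new here is the control of values and growth.

Our next result determines exactly how far Boutabaa's rationality theorem extends.

**Theorem 1.4.** *Let $k\subset\mathbf C_p$ be a field of transcendence degree at most one over $\mathbf Q$. Every meromorphic function on $\mathbf C_p$ that satisfies a nonzero homogeneous linear differential equation over $k(z)$ is rational.*

By Theorem 1.2 this fails in transcendence degree two. It also follows that $a$ and $b$ are algebraically independent whenever $F_{a,b}$ is entire and transcendental.

The proofs of Theorems 1.1 and 1.2 use the fact that the integers have no isolated points in $\mathbf Z_p$. They do not apply over $\mathbf C$ or in residue characteristic zero, and we do not decide Borel's conjecture in those cases. In residue characteristic zero we prove that nothing smaller than a tower can be a bound. Write $\exp_j$ for the $j$-fold iterate of $\exp$.

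**Theorem 1.5.** *Let $K$ be a field of characteristic zero, complete for a nontrivial nonarchimedean absolute value. For every $j$ there is a differentially algebraic entire function $f$ over $K$ with $|f|_r\ge\exp_j(r)$ for all large $r$.*

## 2. Basic notions and examples

We normalize $|p|=1/p$ and write $|\cdot|_\infty$ for the real absolute value. We often use that $|i|\ge1/|i|_\infty$ for every nonzero integer $i$.

**2.1. Entire functions.** Let $K$ be as in Theorem 1.5. A series $f=\sum c_kz^k\in K[[z]]$ is *entire* if $|c_k|^{1/k}\to0$. A *meromorphic function* is a quotient of entire functions. The norms $|\cdot|_r$ are ultrametric, multiplicative and nondecreasing in $r$, and a sequence that is Cauchy for all of them has an entire limit.

The function $\log|f|_r$ is piecewise linear in $\log r$, and its slopes count zeros. If $f(0)=1$, then
$$\log|f|_r=\sum_{f(w)=0}\log^+\frac r{|w|},\tag{2.1.1}$$
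where the zeros are taken in an algebraic closure, with multiplicity. See [Ro, Chapter 6].

We call $f$ *differentially algebraic* if $P(z,f,f',\ldots,f^{(n)})=0$ for some nonzero polynomial $P$ over $K$. Equivalently, the field $K(z,f,f',\ldots)$ has finite transcendence degree over $K$. This property is unaffected by extending $K$. It is preserved by composition, since the derivatives of $g\circ h$ are polynomials in the functions $h^{(i)}$ and $g^{(i)}\circ h$.

**2.2. The hypergeometric family.** The coefficients $u_k$ of $F_{a,b}$ satisfy $(k+1)^2u_{k+1}=(k-a)(k-b)u_k$. Hence $y=F_{a,b}$ solves
$$(1-z)(zy')'+(a+b)\,zy'-ab\,y=0.\tag{2.2.1}$$
We have $F_{a,b}=F_{b,a}$, and $F_{a,m}$ is a polynomial of degree at most $m$ when $m\in\mathbf Z_{\ge0}$. Put
$$\mathcal P=\{F_{n,m}: n,m\in\mathbf Z_{\ge0}\}.$$

For $n\in\mathbf Z_{\geq0}$ and $\eta\in\mathbf Z_p$ we have
$$\binom{n+\eta}k-\binom nk=\sum_{i=\max(1,\,k-n)}^{k}\binom n{k-i}\binom\eta i,\qquad\left|\binom\eta i\right|\le\frac{|\eta|}{|i|}.\tag{2.2.2}$$
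The equality is Vandermonde's identity. The inequality follows from $\binom\eta i=\frac\eta i\binom{\eta-1}{i-1}$.

**Lemma 2.3.**

1. *If a sequence in $\mathcal P$ converges to $f$ in every norm $|\cdot|_r$, then $f=F_{a,b}$ for some $a,b\in\mathbf Z_p$.*
2. *For $a\in\mathbf Z_p$ and $m\in\mathbf Z_{\ge0}$, the polynomial $F_{a,m}$ is a limit of elements of $\mathcal P$ of degree at most $m$.*

*Proof.* Each coefficient of $F_{a,b}$ is continuous in $(a,b)$. Part (1) follows because $\mathbf Z_p^2$ is compact, and part (2) because $\mathbf Z_{\ge0}$ is dense in $\mathbf Z_p$. ∎

The following example shows the mechanism in its simplest form. The role of $p$-adic Liouville numbers in questions of convergence goes back to Clark [C].

**Example 2.4.** Define $n_0=0$, $n_1=1$ and $n_{j+2}=n_j+p^{(j+1)n_{j+1}}$. Let $a=\lim n_{2j}$ and $b=\lim n_{2j+1}$. One of $a,b$ lies within $p^{-(j+1)n_{j+1}}$ of $n_j$. By (2.2.2), the $k$-th coefficient of $F_{a,b}$ therefore has absolute value at most $kp^{-(j+1)k}$ for $n_j<k\le n_{j+1}$. Hence $F_{a,b}$ is entire. It is not a polynomial, since $a$ and $b$ have infinitely many nonzero $p$-adic digits. The two parameters take turns in making the series nearly terminate.

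## 3. Values of hypergeometric functions

We first show that a small change of parameters has approximately the effect of multiplying $F_{n,m}$ by $1+\zeta z^M$. This resembles the congruences of Lucas and Dwork [D], but we need an error term that is small relative to $\zeta$.

**Lemma 3.1.** *Fix integers $0\le n\le m$ and real numbers $r>1$ and $\delta>0$. There are $M_0$ and $\delta_0>0$ with the following property. Let $M\ge M_0$ be a power of $p$, let $\zeta\in\mathbf Z_p$ with $|\zeta|\le\delta_0$, and put $\eta=(-1)^{M-1}M\zeta$. Then*
$$F_{n+\eta,\,m+M}=F_{n,\,m+M}+\zeta z^MF_{n,m}+E,\qquad|E|_r\le\delta\,|\zeta|\,r^M.$$

*Proof.* Assume $M>m$. By (2.2.2),
$$F_{n+\eta,\,m+M}-F_{n,\,m+M}=\sum_{k=1}^{m+M}\ \sum_{i=\max(1,\,k-n)}^k\binom{m+M}k\binom n{k-i}\binom\eta i z^k.$$

Consider first a term with $i\ne M$. Then $0<|i-M|_\infty<M$, so
$$|i|=|i-M|\ge\frac1{|k-M|_\infty+n}.$$
Since $|\eta|=|\zeta|/M$, the sum of all such terms has $|\cdot|_r$-norm at most $C|\zeta|r^M/M$, where
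$$C=\sup_{j\in\mathbf Z,\ j\le m}(|j|_\infty+n)\,r^j.$$
This constant is finite because $r>1$, and it does not depend on $M$ or $\zeta$.

The terms with $i=M$ sum to $\binom\eta Mz^MP_M(z)$, where
$$P_M(z)=\sum_{j=0}^n\binom nj\binom{m+M}{m-j}z^j.$$
As $M$ runs through the powers of $p$, it tends to $0$ in $\mathbf Z_p$, so $P_M\to F_{n,m}$. Finally,
$$\binom\eta M=\zeta\prod_{i=1}^{M-1}\Big(1-\frac\eta i\Big),$$
and $|\eta/i|\le|\zeta|$ in each factor. Hence $\big|\binom\eta M-\zeta\big|\le|\zeta|^2$. Altogether,
$$|E|_r\le|\zeta|\,r^M\max\big\{C/M,\ |P_M-F_{n,m}|_r,\ |\zeta|\,r^n\big\},$$
and the lemma follows. ∎

**Proposition 3.2.** *Let $P\in\mathcal P$, $R\ge1$ and $\varepsilon>0$. Let $x,c\in\mathbf Q_p$ with $|x|>R$. Then there is $Q\in\mathcal P$ with $|Q-P|_R<\varepsilon$ and $|Q(x)-c|<\varepsilon$.*

*Proof.* Write $P=F_{n,m}$ with $n\le m$, and let $M$ run through the powers of $p$. The polynomials $F_{n,m+M}$ have degree at most $n$ and converge to $P$. The function $t\mapsto F_{n,t}(x)$ is a polynomial taking the value $1$ at $t=0$, so it has finitely many zeros. After replacing $P$ by one of the $F_{n,m+M}$, we may therefore assume that $P(x)\ne0$.

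Put
$$\zeta_M=\frac{c-P(x)}{x^MP(x)}.$$
Then $|\zeta_M|=A|x|^{-M}$ for a constant $A$, so $\zeta_M\to0$. For large $M$, Lemma 3.1 with $r=|x|$ gives polynomials
$$Q_M=F_{n+\eta_M,\,m+M}=F_{n,\,m+M}+\zeta_Mz^MP+E_M.$$
Since $\delta$ in that lemma is arbitrary, $|E_M|_{|x|}\to0$. It follows that
$$Q_M(x)\to P(x)+\big(c-P(x)\big)=c.$$
Also $|\zeta_Mz^MP|_R=A\,|P|_R\,(R/|x|)^M\to0$, so $|Q_M-P|_R\to0$. Thus $Q_M$ satisfies both inequalities for large $M$. By Lemma 2.3(2), so does some element of $\mathcal P$. ∎

*Proof of Theorem 1.1.* Put $P_0=F_{0,0}=1$ and $x_0=1$. Using Proposition 3.2, choose $P_k\in\mathcal P$ successively so that
$$|P_k(x_k)-c_k|<\varepsilon_k,\qquad|P_k-P_{k-1}|_{|x_{k-1}|}<\min\{\varepsilon_1,\ldots,\varepsilon_k,1/k\}.$$
Since $|x_k|\to\infty$, the sequence converges in every norm to an entire function $f$. By Lemma 2.3(1), $f=F_{a,b}$ for some $a,b\in\mathbf Z_p$. In the convergent series
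$$f(x_k)-c_k=\big(P_k(x_k)-c_k\big)+\sum_{j>k}\big(P_j(x_k)-P_{j-1}(x_k)\big)$$
every term has absolute value less than $\varepsilon_k$, and hence so does the sum. ∎

*Proof of Corollary 1.3.* The left side of (1.3.1) is a nonzero differential polynomial, because the coefficient of $y^{(4)}$ in it is $z(1-z)W(y,zy')$. By (2.2.1), every $F_{a,b}$ is a solution.

Apply Theorem 1.1 with $x_k=p^{-k}$, $\varepsilon_k=1$ and $|c_k|>\max\{1,\Phi(p^{k+1})\}$, and let $f=F_{a,b}$ be the resulting function. For $p^k\le r\le p^{k+1}$ we have
$$|f|_r\ge|f(x_k)|=|c_k|>\Phi(r).$$

By (2.2.1), the function $w=f'/f$ satisfies the Riccati equation
$$z(1-z)(w'+w^2)+\big(1+(a+b-1)z\big)w-ab=0.$$
The poles of $w$ are the zeros of $f$. These zeros are simple except possibly at $z=1$, because $f(0)=1$ and a nonzero solution of (2.2.1) has no double zero at an ordinary point. The last assertion now follows from (2.1.1). ∎

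## 4. Growth of hypergeometric functions

Throughout this section $\Psi$ is as in Theorem 1.2. We call a polynomial $Q$ *admissible* if $|Q|_r\le\Psi(r)$ for all $r\ge1$. The admissible polynomials form a group under addition. For each $d$ the function $\Psi(r)/r^d$ has a positive lower bound on $[1,\infty)$. Hence admissibility is an open condition on polynomials of degree at most $d$.

**Proposition 4.1.** *Let $P\in\mathcal P$ be admissible, and let $R\ge1$ and $\varepsilon>0$. Then there are an admissible $Q\in\mathcal P$ and a radius $s>R$ such that $|Q-P|_R<\varepsilon$ and $|Q|_s>\Psi(s)/p$.*

*Proof.* Write $P=F_{n,m_0}$ with $n\le m_0$, and put $m=m_0+p^N$ with $N$ large. For $n<k\le m$ let $\gamma_k=n!\,(k-n-1)!/k!$. Its reciprocal $k\binom{k-1}n$ is a positive integer at most $m^{n+1}$, so $1\le|\gamma_k|\le m^{n+1}$. The function
$$h(r)=\max_{n<k\le m}\Big|\gamma_k\binom mk\Big|\,r^k$$
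therefore satisfies $r^m\le h(r)\le m^{n+1}r^m$ for $r\ge1$.

Let $\lambda$ be the largest element of $p^{\mathbf Z}$ such that $\lambda h(r)\le\Psi(r)$ for all $r\ge1$. It exists because $\Psi(r)/r^m$ has a positive lower bound. Taking $r=2R$ gives $\lambda\le\Psi(2R)(2R)^{-m}$. Hence, as $N\to\infty$,
$$m\lambda\to0\qquad\text{and}\qquad\lambda h(R)\le\Psi(2R)\,m^{n+1}2^{-m}\to0.\tag{4.1.1}$$

For large $N$ we have $\lambda<1/m$. Choose $\eta\in\mathbf Z_p$ with $|\eta|=\lambda$. Then $|\eta+j|=|j|$ for every integer $j$ with $0<|j|_\infty\le m$, and so
$$\Big|\binom{n+\eta}k\Big|=\lambda\,|\gamma_k|\qquad(n<k\le m).$$
Write $F_{n+\eta,m}=A+B$, where $A$ consists of the terms of degree at most $n$. We have just shown that $|B|_r=\lambda h(r)$, so $B$ is admissible. As $N\to\infty$ we have $A\to P$, so $A$ is admissible for large $N$. Together with (4.1.1), this shows that for large $N$ the polynomial $F_{n+\eta,m}$ is admissible and satisfies $|F_{n+\eta,m}-P|_R<\varepsilon$.

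By the maximality of $\lambda$ there is $s\ge1$ with $p\lambda h(s)>\Psi(s)\ge1$. For large $N$ we have $p\lambda h(R)<1$, so $s>R$. Moreover,
$$|F_{n+\eta,m}|_s\ge|B|_s=\lambda h(s)>\Psi(s)/p.$$
Admissibility and the two strict inequalities are open conditions on polynomials of degree at most $m$. Lemma 2.3(2) now provides $Q$. ∎

*Proof of Theorem 1.2.* Put $P_0=1$ and $s_0=1$. Using Proposition 4.1 with $R=s_{k-1}+1$, choose admissible $P_k\in\mathcal P$ and radii $s_k>s_{k-1}+1$ such that
$$|P_k-P_{k-1}|_{s_{k-1}}<\frac1{2k},\qquad|P_k|_{s_k}>\frac{\Psi(s_k)}p.$$
The sequence converges in every norm. By Lemma 2.3(1) its limit is an entire function $F_{a,b}$, and $|F_{a,b}|_r\le\Psi(r)$ for all $r\ge1$. Since $P_k(0)=1$, we have
$$|F_{a,b}-P_k|_{s_k}<1\le|P_k|_{s_k}.$$
Hence $|F_{a,b}|_{s_k}=|P_k|_{s_k}>\Psi(s_k)/p$ for every $k\geq 1$. ∎

**Remark 4.2.** Taking $\Psi(r)=\exp(r^\rho)$ shows that every positive real number $\rho$ is the order of growth of an entire solution of a second order linear equation over $\mathbf Q_p(z)$.

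## 5. Linear equations with one transcendental parameter

The proof of Theorem 1.4 shows that a transcendental solution forces the exponents at infinity to be very close to integers at every scale. In transcendence degree one this is ruled out by the resultant argument from Gelfond's transcendence criterion [Ge].

*Proof of Theorem 1.4.* A meromorphic solution can have poles only at zeros of the leading coefficient, once denominators have been cleared. Multiplying by a power of that coefficient gives an entire function, which again satisfies a linear equation over $k(z)$. So suppose that $y=\sum y_nz^n$ is an entire solution and is not a polynomial.

*Step 1: the recurrence.* Put $\vartheta=z\,d/dz$. After multiplication by powers of $z$ and $p$, the differential operator has the form $\sum_{j=0}^sz^{-j}P_j(\vartheta)$. Here $P_0\ne0$, and the $P_j\in k[X]$ have coefficients of absolute value at most $1$. We may take $s\ge1$ by allowing $P_s=0$. Then
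$$\sum_{j=0}^sP_j(n+j)\,y_{n+j}=0\qquad(n\ge0).$$
With $Y_n=\max_{0\le j<s}|y_{n+j}|$, it follows that
$$|P_0(n)|\,Y_n\le Y_{n+1}.\tag{5.1}$$

Choose a transcendental $\tau\in\mathbf C_p$ with $|\tau|\le1$ such that every element of $k$ is algebraic over $\mathbf Q(\tau)$. Choose a nonzero $R\in\mathbf Z[T,X]$ such that $R(\tau,\alpha)=0$ for every root $\alpha$ of $P_0$, and let $d\ge1$ bound its total degree. Fix $n_0$ such that $Y_{n_0}\ne0$ and $R(T,n)\ne0$ for all $n\ge n_0$. Since $y$ is entire, (5.1) gives
$$\Big(\prod_{n_0\le n<N}|P_0(n)|\Big)^{1/N}\le\Big(\frac{Y_N}{Y_{n_0}}\Big)^{1/N}\longrightarrow0.\tag{5.2}$$

*Step 2: approximations at every scale.* Let $\alpha$ be a root of $P_0$, and let $n^*$ minimize $|n-\alpha|$ in the range $n_0\le n<N$. For every other $n$ in this range, $|n-\alpha|\ge|n-n^*|$. Since $|j!|\ge p^{-j}$, we get
$$\prod_{n_0\le n<N}|n-\alpha|\ \ge\ |n^*-\alpha|\cdot\big|(n^*-n_0)!\,(N-1-n^*)!\big|\ \ge\ |n^*-\alpha|\,p^{-N}.$$
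Comparing with (5.2), we see that for every large $N$ there are a root $\alpha$ and an integer $n_0\le n<N$ with $|n-\alpha|\le p^{-N}$. For these we have $|\alpha|\le1$, and so
$$|R(\tau,n)|=|R(\tau,n)-R(\tau,\alpha)|\le p^{-N}.$$

*Step 3: resultants.* The nonzero polynomial $R(T,n)$ has degree at most $d$ and integer coefficients of size $O(N^d)$. Write it as an integer times a product of at most $d$ primitive irreducible nonconstant polynomials. The integer has size $O(N^d)$, which bounds its $p$-adic absolute value from below. The coefficients of the factors also have size $O(N^d)$, by the multiplicativity of the Mahler measure. Hence for every large $N$ one of the factors, say $S_N$, satisfies
$$|S_N(\tau)|\le p^{-N/(2d)}.$$

The resultant of $S_N$ and $S_{N+1}$ is an integer of size $N^{O(1)}$. It lies in the ideal $(S_N,S_{N+1})$ of $\mathbf Z[T]$, so evaluating at $\tau$ shows that its $p$-adic absolute value is at most $p^{-N/(2d)}$. It therefore vanishes for all large $N$, which means that $S_{N+1}=\pm S_N$. Thus $|S_N(\tau)|$ is eventually constant. It also tends to zero, so $S_N(\tau)=0$ for large $N$. This contradicts the transcendence of $\tau$. ∎

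## 6. Towers of exponentials in any residue characteristic

Let $K$ be as in Theorem 1.5, and fix $q\in K$ with $0<|q|<1$. Define integers $L_k$ for $k\in\mathbf Z$ by $L_0=2$, $L_1=3$ and $L_{k+1}+L_{k-1}=3L_k$. Then $L_{-k}=L_k\ge2^k$ for $k\ge0$. Put
$$g(z)=\prod_{k\ge1}\big(1-q^kz+q^{2k}\big)^{L_k}.$$
The product converges in every norm, because $|(1+u)^L-1|_r\le|u|_r$ whenever $|u|_r\le1$ and $L$ is a positive integer.

**Proposition 6.1.** *The entire function $g$ is differentially algebraic.*

*Proof.* We may assume that $K$ is algebraically closed. We use two standard facts [FP, §5.1]. First, every invertible analytic function on $\mathbf G_m^{\rm an}$ is a monomial $ct^e$. Second, let $\sigma$ be the substitution $t\mapsto qt$. Then the $\sigma$-invariant meromorphic functions on $\mathbf G_m^{\rm an}$ form the function field $\mathcal E$ of the Tate curve, which has transcendence degree one over $K$. Note that $\mathcal E$ is stable under $t\,d/dt$.

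Let $G(t)=(t+t^{-1}-2)\,g(t+t^{-1})$. Since
$$1-q^k(t+t^{-1})+q^{2k}=(1-q^kt)(1-q^kt^{-1}),$$
the divisor of $G$ is $\sum_{k\in\mathbf Z}L_k\,(q^k)$. By the recurrence for $L_k$, the function $G(qt)G(t/q)/G(t)^3$ has no zeros or poles. It therefore equals $ct^e$ for some $c\in K^\times$ and $e\in\mathbf Z$. Taking logarithmic derivatives, we find that $V=tG'/G+e$ satisfies
$$(\sigma-3+\sigma^{-1})V=0.$$

Let $\beta_1\ne\beta_2$ be the roots of $X^2-3X+1$ in $K$. Then $V=V_1+V_2$, where the $V_i$ are meromorphic and $\sigma V_i=\beta_iV_i$. If $V_i\ne0$, then $tV_i'/V_i\in\mathcal E$. Hence the field $\mathcal E(t,V_1,V_2,G)$ is stable under $d/dt$ and has finite transcendence degree. It contains $t+t^{-1}$ and all the functions $g^{(i)}(t+t^{-1})$, and the proposition follows. ∎

*Proof of Theorem 1.5.* Let $\ell=-\log|q|$. By multiplicativity of the norm,
$$\log|g|_r=\sum_{k\ge1}L_k\log^+\big(|q|^kr\big).$$
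For large $r$, the term with $k=\lfloor(\log r)/\ell\rfloor-1$ is at least $2^k\ell$. So there is $\kappa>0$ such that $|g|_r\ge\exp(r^\kappa)$ for all large $r$.

Let $h$ be entire with $|h|_r>|h(0)|$. Then $|h-c|_r=\max\{|h|_r,|c|\}$ for every constant $c$. Applying this to each linear factor of $g$ gives $|g\circ h|_r=|g|_{|h|_r}$. Since $\exp\big(e^{\kappa r^\kappa}\big)\ge e^r$ for large $r$, the $2j$-fold iterate $f$ of $g$ satisfies $|f|_r\ge\exp_j(r)$ for all large $r$. It is differentially algebraic by Proposition 6.1 and (2.1). ∎

## References

[Be] J.-P. Bézivin, *Wronskien et équations différentielles $p$-adiques*, Acta Arith. **158** (2013), 61–78.

[Bor] É. Borel, *Mémoire sur les séries divergentes*, Ann. Sci. École Norm. Sup. (3) **16** (1899), 9–131.

[BP] O. Bournez and A. Pouly, *A universal ordinary differential equation*, Log. Methods Comput. Sci. **16** (2020), no. 1.

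[Bou] A. Boutabaa, *A note on $p$-adic linear differential equations*, J. Number Theory **87** (2001), 301–305.

[C] D. N. Clark, *A note on the $p$-adic convergence of solutions of linear differential equations*, Proc. Amer. Math. Soc. **17** (1966), 262–269.

[D] B. Dwork, *$p$-adic cycles*, Publ. Math. IHÉS **37** (1969), 27–115.

[FP] J. Fresnel and M. van der Put, *Rigid analytic geometry and its applications*, Birkhäuser, 2004.

[Ge] A. O. Gelfond, *Transcendental and algebraic numbers*, Dover, 1960.

[Go] A. A. Gol'dberg, *On single-valued solutions of first order differential equations*, Ukrain. Mat. Zh. **8** (1956), 254–261.

[H] W. K. Hayman, *The growth of solutions of algebraic differential equations*, Rend. Lincei Mat. Appl. (9) **7** (1996), 67–73.

[Ro] A. M. Robert, *A course in $p$-adic analysis*, Springer, 2000.

[Ru] L. A. Rubel, *A universal differential equation*, Bull. Amer. Math. Soc. (N.S.) **4** (1981), 345–349.

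[V] T. Vijayaraghavan, *Sur la croissance des fonctions définies par les équations différentielles*, C. R. Acad. Sci. Paris **194** (1932), 827–829.

[YH] C.-C. Yang and P.-C. Hu, *A survey on $p$-adic Nevanlinna theory and its applications to differential equations*, Taiwanese J. Math. **3** (1999), 1–34.
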